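\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\PK}{\mbox{\sc pk}}
\newcommand{\TT}{\mathcal{T}}

\title{Censored Poisson-Kingman Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a species in a growing sample is recorded only once it has been seen $r$ times. The recorded partitions obey a simple consistency rule. This paper finds all exchangeable solutions of that rule, and all solutions of Gibbs form. Kingman's simplex is replaced by the decreasing sequences in the unit ball of $\ell^r$. The Gibbs index, which is less than $1$ for ordinary exchangeable partitions, can now be any $\alpha<r$. For $0<\alpha<2$ the extreme Gibbs laws come from the jumps of a spectrally positive stable process conditioned on its terminal value. For $\alpha\ge2$ they come from exponential tilting instead, and the set of extreme laws is disconnected. The case $r=2$ classifies the sampling consistent random trees whose probabilities depend only on their degrees, and those among them of Gibbs form.
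\end{abstract}

\noindent{\bf Keywords.} exchangeable; Gibbs partition; stable bridge; Martin boundary; random tree

\section{Introduction}

The Poisson-Kingman partitions of Pitman \cite{P03} are obtained by sampling from the normalized jumps of a subordinator. Stable subordinators have a special place among these models. As announced in \cite[Theorem 8]{P03} and proved by Gnedin and Pitman \cite{GP}, a nontrivial exchangeable partition of $\IN$ of Gibbs form has an index $\alpha<1$, and for $0<\alpha<1$ it is a mixture of stable models conditioned on their total mass, including two degenerate limits. The theory stops at $\alpha=1$, where the jumps cease to be summable. So it leaves out the stable laws of index $1\le\alpha<2$, and all power laws $c^{-1-\alpha}$ for block sizes with exponent $2$ or more.

This paper shows that only the smallest blocks are responsible for this barrier. If blocks with fewer than $r$ elements go unrecorded, then Kingman's representation, the Poisson-Kingman model and the classification of Gibbs partitions all extend, and the index can be any $\alpha<r$.

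Section \ref{prelim} defines censored partitions. Section \ref{poisson} represents them as mixtures of Poisson models whose rates need only lie in $\ell^r$ (Theorem \ref{kingman}). Section \ref{gibbs} states the main result, Theorem \ref{main}, which lists the extreme Gibbs laws for every $r$ and $\alpha$. It is proved in Section \ref{extremes}. For $\alpha<1$ the list consists of the censored versions of the known laws. For $1\le\alpha<2$ it continues with stable bridges of unbounded variation. At $\alpha=2$ its nature changes, and the partition with one block becomes an isolated point. Section \ref{trees} applies the case $r=2$ to random trees. There the stable tree of \cite{DLG,Mar} turns out to be one point on a line of extreme Gibbs laws, all given by one explicit formula.

For $r=1$ the two theorems reduce to those of Kingman \cite{K78} and of Gnedin and Pitman, and the monotonicity argument of Section \ref{gibbs} is adapted from \cite{GP}. Poisson limits for repeated values in a sample were found by Camarri and Pitman \cite{CP} for $r=2$; see also \cite{Cam} for multiple repeats. For $r=2$ the objects appearing below are known as limits of finite trees. Blanc-Renaudie \cite{BR} obtains the inhomogeneous continuum random trees of \cite{AP,CP} from trees with given degrees. Kortchemski and Marzouk \cite{KM} obtain stable excursions with drift, for $1<\alpha<2$, from trees with given numbers of leaves and vertices. The contribution here is the classification of consistent laws, for all $r$ and all indices. The question about fragmentation processes raised in \cite[Section 8]{P03} is not treated.

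\section{Preliminaries}
\label{prelim}

Fix an integer $r\ge1$. Let $[m]:=\{1,\dots,m\}$ and $(c)_r:=c(c-1)\cdots(c-r+1)$. An {\em $r$-partition} is a partition $\pi$ of some $[m]$ into blocks of size at least $r$. Throughout, $c=(c_1,\dots,c_k)$ denotes its block sizes, and
\[
m:=c_1+\cdots+c_k,\qquad n:=m-(r-1)k .
\]
Call $n$ the {\em rank} of $\pi$, and note that $1\le k\le n$. If $n\ge2$, the {\em parent} of $\pi$ is obtained by deleting the element $m$, deleting the rest of its block if fewer than $r$ elements are left there, and renumbering what remains in increasing order. The parent has rank $n-1$. Conversely, $\pi$ has $k$ children in which one block has grown by one element, and $\binom{m+r-1}{r-1}$ children with a new block of size $r$.

To see where this rule comes from, observe a sequence of values one at a time. At each stage, discard the terms whose value has so far occurred fewer than $r$ times, and partition the others by value. Whenever this partition changes, it is replaced by one of its children.

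\begin{definition}
An {\em exchangeable $r$-censored partition} is a sequence $\Pi=(\Pi_n,n\ge1)$ of random $r$-partitions such that $\Pi_n$ has rank $n$, $\Pi_n$ is the parent of $\Pi_{n+1}$, and
\[
\PR(\Pi_n=\pi)=p(c_1,\dots,c_k)
\]
for a symmetric function $p$ of the block sizes of $\pi$.
\end{definition}

For $r=1$ this is an exchangeable partition of $\IN$. In general the possible laws of $\Pi$ correspond to the non-negative symmetric solutions of the addition rule
\begin{equation}\label{add}
p(r)=1,\qquad p(c)=\sum_{i=1}^k p(\dots,c_i+1,\dots)+\binom{m+r-1}{r-1}\,p(c_1,\dots,c_k,r).
\end{equation}
They form a compact convex set under pointwise convergence of $p$. A single random $r$-partition of rank $n$ is identified with its line of ancestors $(\Pi_1,\dots,\Pi_n)$, so it also makes sense for its law to converge as $n\to\infty$.

Let $K_n$ be the number of blocks of $\Pi_n$, and $K_\infty:=\lim_n K_n$. Let $M_k$ be the number of elements of the first $\Pi_n$ with $k$ blocks, with $M_k=\infty$ if $K_\infty<k$. There are two {\em trivial laws}: the {\em one-block law}, with $K_n\equiv1$, and the {\em dust law}, with $K_n\equiv n$. Finally, put
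\[
F_j(x):=\PR(\mathrm{Poisson}(x)\ge j),\qquad \bar F_j:=1-F_j .
\]

\section{The Poisson model}
\label{poisson}

Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\cdots\ge0$, with $0<\|\theta\|^r:=\sum_{i\ge0}\theta_i^r<\infty$. Let species $i\ge1$ be seen at the times of a Poisson process of rate $\theta_i$. Add further {\em dust species}, each seen exactly $r$ times, whose $r$-tuples of times form a Poisson process on $\{0<t_1<\cdots<t_r\}$ with constant intensity $\theta_0^r$. All these processes are independent. A species is {\em visible} at time $t$ if it has at least $r$ points in $(0,t]$. The mean number of visible species is at most $\|\theta\|^rt^r/r!$. Their points in $(0,t]$, numbered in order of time and grouped by species, form an $r$-partition. Let $P_\theta$ be the law of the successive values $\Pi_1,\Pi_2,\dots$ of this partition.

For $\theta_0=0$, integration over the times $t_1<\cdots<t_m=t$ of the $m$ points gives
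\begin{equation}\label{ptheta}
P_\theta(\Pi_n=\pi)=\int_0^\infty\frac{t^{m-1}}{(m-1)!}\sum_{(i_1,\dots,i_k)}\ \prod_{j=1}^k\theta_{i_j}^{c_j}e^{-\theta_{i_j}t}\prod_{i\notin\{i_1,\dots,i_k\}}\bar F_r(\theta_it)\,dt ,
\end{equation}
where the sum is over distinct positive indices. For $\theta_0>0$ there is an extra factor $\exp(-\theta_0^rt^r/r!)$, and each block of size $r$ may also be assigned to a dust species, with weight $\theta_0^r$. In both cases the result depends only on the block sizes. So $P_\theta$ governs an exchangeable $r$-censored partition.

Multiplying $\theta$ by a constant does not change $P_\theta$. After normalizing to $\|\theta\|=1$, regard $\theta$ as a point of
\[
\Theta_r:=\Big\{\theta_1\ge\theta_2\ge\cdots\ge0:\ \sum_{i\ge1}\theta_i^r\le1\Big\},
\]
which is compact under coordinatewise convergence. For an $r$-partition with ranked sizes $c_1\ge c_2\ge\cdots$, padded with zeros, put $s:=(\sum_i(c_i)_r)^{1/r}$ and call $(c_i/s,\,i\ge1)$ the {\em normalized sizes}. Since $s^r\ge n$ and $c_i\le s+r-1$, the normalized sizes lie in $[0,r]^{\IN}$. By Fatou's lemma, all their limit points as $n\to\infty$ lie in $\Theta_r$.

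\begin{lemma}\label{conv}
Let $\theta\in\Theta_r$.

{\rm (i)} Under $P_\theta$ the normalized sizes of $\Pi_n$ converge almost surely to $\theta$.

{\rm (ii)} Consider uniform random $r$-partitions with prescribed block sizes. If their ranks tend to infinity and their normalized sizes tend to $\theta$, then their laws tend to $P_\theta$.
\end{lemma}

\begin{proof}
(i) Let $N_a(t)$ be the number of points of species $a$ in $(0,t]$, and $R(t):=t^{-r}\sum_a(N_a(t))_r$. Only visible species contribute, and $\ER R(t)=1$. Given the sizes of the visible species at all times from $t$ on, the points in $(0,t]$ of the species visible at $t$ are independent and uniform. Hence $R$ is a reversed martingale, and converges almost surely and in $L^1$. By the law of large numbers, species $i$ contributes $\theta_i^r$ to the limit and the dust contributes $\theta_0^r$. So the limit is at least $1$, and therefore equals $1$. It follows that the species $i>I$ together contribute only $\sum_{i>I}\theta_i^r$. As $N_i(t)/t\to\theta_i$ for each $i$, this proves (i).

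(ii) Give species $i$ exactly $c_i$ independent uniform points in $(0,s)$. At time $s$ the visible partition is uniform with the prescribed sizes, and at earlier times it runs through the ancestors of that partition. So it is enough to show, for fixed $t$, that the visible configuration in $(0,t]$ converges in total variation to that of the Poisson model. Let $I\to\infty$ so slowly that
\[
I/s\to0,\qquad\sum_{i\le I}|c_i/s-\theta_i|\to0,\qquad s^{-r}\sum_{i>I}(c_i)_r\to\theta_0^r .
\]
The first $I$ species can be coupled on $(0,t]$ with their Poisson counterparts, except with probability at most $\sum_{i\le I}(c_it^2/s^2+t|c_i/s-\theta_i|)\to0$. For $i>I$ we have $c_i/s\to0$ uniformly. Such a species has exactly $r$ points in $(0,t]$ with probability $(1+o(1))(c_i)_r(t/s)^r/r!$, and more than $r$ with probability of smaller order, uniformly in $i$. So the number of these species which are visible is asymptotically Poisson with mean $\theta_0^rt^r/r!$, and with probability tending to one each has $r$ independent uniform points. This is the dust. In the Poisson model, the probability that some species $i>I$ is visible at $t$ tends to zero.
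\end{proof}

\begin{theorem}\label{kingman}
The law of every exchangeable $r$-censored partition is $\int P_\theta\,\nu(d\theta)$ for a unique probability measure $\nu$ on $\Theta_r$, which is the law of the almost sure limit of the normalized sizes. This correspondence is a homeomorphism.

Moreover, consider random $r$-partitions which are uniform given their block sizes, with ranks tending to infinity. Their laws converge to $\int P_\theta\,\nu(d\theta)$ if and only if their normalized sizes converge in law to $\nu$.
\end{theorem}

\begin{proof}
Let $\mathcal S_n$ be generated by the ranked sizes of $\Pi_n,\Pi_{n+1},\dots$. The number of lines of descent from $\pi$ through prescribed ranked sizes depends only on the sizes of $\pi$. So given $\mathcal S_n$, the partition $\Pi_n$ is uniform among those with its block sizes. By reversed martingale convergence these uniform laws converge almost surely to the conditional law of $\Pi$ given $\bigcap_n\mathcal S_n$. By Lemma \ref{conv}(ii), that conditional law is $P_\theta$ for each limit point $\theta$ of the normalized sizes. By Lemma \ref{conv}(i) there is just one limit point, and $\nu$ is unique.

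The two parts of Lemma \ref{conv} and a diagonal argument show that $\theta\mapsto P_\theta$ is continuous. So the correspondence is a continuous bijection between compact sets. In the last assertion, sufficiency follows from Lemma \ref{conv}(ii), and necessity from compactness and the uniqueness of $\nu$.
\end{proof}

If $\theta_0=0$ and $\sum_i\theta_i<\infty$, then $P_\theta$ is obtained by censoring an independent sample with probabilities proportional to the $\theta_i$. Such $\theta$ are dense in $\Theta_r$. So the solutions of \eqref{add} are exactly the limits of censored exchangeable samples.

\begin{definition}
Let $\rho$ be a density on $(0,\infty)$ with infinite mass and $\int\min(x^r,1)\rho(x)\,dx<\infty$. The {\em censored Poisson-Kingman law} $\PK_r(\rho)$ is the mixture of the $P_\theta$ in which $\theta_0=0$ and $\theta_1,\theta_2,\dots$ are the ranked points of a Poisson process of intensity $\rho$.
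\end{definition}

In this model let $M(t)$ be the number of visible points at time $t$, and let $\tau_k$ be the time when the $k$th species becomes visible, so that $M_k=M(\tau_k)$. Put
\[
\Psi(t):=\int_0^\infty F_r(xt)\rho(x)\,dx,\qquad \kappa_c(t):=\int_0^\infty x^ce^{-xt}\rho(x)\,dx .
\]
The next formula reduces for $r=1$ to one in \cite[Corollary 6]{P03}.

\begin{proposition}\label{pk}
Under $\PK_r(\rho)$,
\begin{equation}\label{pkform}
p(c)=\int_0^\infty\frac{t^{m-1}}{(m-1)!}\,e^{-\Psi(t)}\prod_{j=1}^k\kappa_{c_j}(t)\,dt .
\end{equation}
The $\tau_k$ form a Poisson process with mean function $\Psi$. Given $\tau_k=t$, the variable $M_k-r$ is a sum of $k-1$ independent variables with distribution $t^c\kappa_c(t)/(c!\,\Psi(t))$, $c\ge r$.
\end{proposition}

\begin{proof}
Apply the Mecke formula to \eqref{ptheta} to get \eqref{pkform}. The species, each marked with its set of times, form a Poisson process. So given $\tau_k=t$, the $k-1$ species visible before $t$ are independent picks from the intensity measure restricted to such species.
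\end{proof}

The main example is
\[
\rho_{\alpha,\ell,b}(x):=\ell\,x^{-1-\alpha}e^{-bx}\qquad(0\le\alpha<r,\ \ell>0,\ b\ge0,\ \alpha+b>0),
\]
for which
\begin{equation}\label{kappa}
\kappa_c(t)=\ell\,\Gamma(c-\alpha)(t+b)^{\alpha-c}.
\end{equation}
Two facts about it will be used repeatedly. First, $\PK_r(\rho_{\alpha,\ell,b})$ is continuous in $(\ell,b)$. Indeed the probabilities \eqref{pkform} are lower semicontinuous by Fatou's lemma, and they sum to one at each rank. Second, this law tends to the dust law if $b>0$ and $\ell b^\alpha\to\infty$. By scaling it suffices to take $b=1$ and $\ell\to\infty$. Then $\sum\theta_i^r$ and $\sum\theta_i^{r+1}$ are both of order $\ell$, so $\theta_1/\|\theta\|\to0$.

For $0<\alpha<r$ write $P_\alpha:=\PK_r(x^{-1-\alpha})$. Here $\Psi(t)=At^\alpha$ with $A:=\Gamma(r-\alpha)/(\alpha\,(r-1)!)$, and \eqref{pkform} becomes
\[
p(c)=\frac{(k-1)!}{\alpha A^k\,(m-1)!}\prod_{j=1}^k\Gamma(c_j-\alpha).
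\]
So under $P_\alpha$, at each step
\begin{equation}\label{rule}
\mbox{block $i$ grows with probability }\frac{c_i-\alpha}{m},\quad\mbox{and a new block appears with probability }\frac{\alpha k}{m}.
\end{equation}
This is the sequential rule of the Poisson-Dirichlet $(\alpha,0)$ partition \cite[Section 6]{P03}, except that a new block starts with $r$ elements. The distribution of sizes in Proposition \ref{pk} does not depend on $t$, and is the power law
\begin{equation}\label{phi}
\varphi(c):=\frac{\Gamma(c-\alpha)}{A\,c!}\sim\frac{c^{-1-\alpha}}{A}\qquad(c\ge r).
\end{equation}
For $\alpha>1$ its mean is $\mu:=\alpha(r-1)/(\alpha-1)$. Put $t_k:=(k/A)^{1/\alpha}$, so that $\Psi(t_k)=k$.

\section{Gibbs partitions}
\label{gibbs}

Say that an exchangeable $r$-censored partition is of {\em Gibbs form} if
\begin{equation}\label{gform}
p(c_1,\dots,c_k)=V_{n,k}\prod_{j=1}^kw_{c_j}
\end{equation}
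for some $V_{n,k}\ge0$ and $w_c>0$. Say that its law is of {\em type $\alpha$}, for $-\infty<\alpha<r$, if \eqref{gform} holds with $w_c=\Gamma(c-\alpha)/\Gamma(r-\alpha)$, and of {\em type $-\infty$} if it holds with $w_c\equiv1$. The trivial laws are of every type. By \eqref{pkform} and \eqref{kappa}, the law $\PK_r(\rho_{\alpha,\ell,b})$ is of type $\alpha$.

\begin{lemma}\label{type}
A law of Gibbs form which is not a mixture of the trivial laws is of type $\alpha$ for exactly one $\alpha\in[-\infty,r)$.
\end{lemma}

\begin{proof}
The argument follows that of \cite{GP} for $r=1$. If $0<\theta_1<1$ then $P_\theta(K_n=2)>0$ for all $n\ge2$. So Theorem \ref{kingman} gives $V_{n,2}>0$ for all $n\ge2$. Put $d_c:=w_{c+1}/w_c$. By \eqref{add} with $k=2$, the sum $d_c+d_{c'}$ depends only on $c+c'$. Hence $d_c$ is a positive affine function of $c\ge r$. So it is constant, or proportional to $c-\alpha$ for some $\alpha<r$. Constant and geometric factors in $w_c$ can be absorbed in $V_{n,k}$. Finally, $\alpha$ is determined by $p(r+2,r)/p(r+1,r+1)=d_{r+1}/d_r$.
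\end{proof}

\subsection{Conditioning on the compensated sum}

Let $0<\alpha<\min(2,r)$. In the model $P_\alpha$ put
\[
Z:=\lim_{\varepsilon\downarrow0}\Big(\sum_i\theta_i1(\theta_i>\varepsilon)-a(\varepsilon)\Big),\qquad
a(\varepsilon):=\begin{cases}\varepsilon^{1-\alpha}/(\alpha-1)&\alpha\ne1,\\ \log(1/\varepsilon)&\alpha=1.\end{cases}
\]
Thus the $\theta_i$ are the jumps on $[0,1]$ of a spectrally positive stable process whose terminal value is $Z$. The following facts are standard; see \cite{Sato}. The variable $Z$ has a continuous density $g$, which is positive exactly on
\[
I_\alpha:=(0,\infty)\quad(\alpha<1),\qquad I_\alpha:=(-\infty,\infty)\quad(1\le\alpha<2).
\]
Also $\PR(Z>z)\sim z^{-\alpha}/\alpha$ as $z\to\infty$, and $\ER e^{-\lambda Z}=e^{\psi(\lambda)}$ for $\operatorname{Re}\lambda\ge0$. Here $\psi(\lambda)=\Gamma(-\alpha)\lambda^\alpha$ for $\alpha\ne1$, and $\psi(\lambda)=\lambda(\log\lambda+\gamma-1)$ for $\alpha=1$, with $\gamma$ Euler's constant.

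\begin{lemma}\label{cond}
The conditional law of $\Pi$ given $Z=z$ has a version $P_{\alpha|z}$ which is continuous in $z\in I_\alpha$. It is of type $\alpha$ for every $z$.
\end{lemma}

\begin{proof}
Put $\Phi(t,y):=\ER[e^{-\mathrm{i}yZ}\prod_i\bar F_r(\theta_it)]$. By \eqref{ptheta} and the Mecke formula,
\begin{equation}\label{fourier}
\ER[e^{-\mathrm{i}yZ};\,\Pi_n=\pi]=\prod_{j=1}^k\Gamma(c_j-\alpha)\int_0^\infty\frac{t^{m-1}}{(m-1)!}\,(t+\mathrm{i}y)^{\alpha k-m}\,\Phi(t,y)\,dt .
\end{equation}
Now $1-\bar F_r(xt)\cos(xy)$ is at least $F_r(xt)$, and at least $\frac12(1-\cos xy)$. So for some $\delta>0$
\[
|\Phi(t,y)|=\exp\Big(-\int_0^\infty\big(1-\bar F_r(xt)\cos(xy)\big)x^{-1-\alpha}dx\Big)\le e^{-\delta(t^\alpha+|y|^\alpha)} .
\]
Since $t^{m-1}|t+\mathrm{i}y|^{\alpha k-m}\le t^{\alpha k-1}$, the transform \eqref{fourier} is integrable in $y$. Therefore $\PR(\Pi_n=\pi,Z\in dz)$ has a continuous density, equal to $\prod_j\Gamma(c_j-\alpha)$ times a function of $(n,k,z)$. Divide by $g(z)$. The result satisfies \eqref{add} for almost every $z\in I_\alpha$, hence for every such $z$.
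\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $r\ge1$ and $-\infty\le\alpha<r$. Every law of type $\alpha$ is a unique mixture of extreme laws of type $\alpha$. These are the two trivial laws and the following ones, all distinct.
\begin{itemize}
\item[\rm(i)] For $\alpha<0$: the laws derived from $N$ independent gamma$(-\alpha)$ rates, or from $N$ equal rates if $\alpha=-\infty$, with $N=2,3,\dots$ and no dust.
\item[\rm(ii)] For $\alpha=0$: the laws $\PK_r(\ell x^{-1}e^{-x})$ with $0<\ell<\infty$.
\item[\rm(iii)] For $0<\alpha<2$: the laws $P_{\alpha|z}$ with $z\in I_\alpha$.
\item[\rm(iv)] For $\alpha\ge2$: the laws $\PK_r(x^{-1-\alpha}e^{-bx})$ with $0\le b<\infty$.
\end{itemize}
The map $P\mapsto u(P):=P(K_2=1)$ is a homeomorphism from the set of extreme laws onto its image. This image is $[0,1]$ for $0\le\alpha<2$, and $[0,1-\alpha/r]\cup\{1\}$ for $\alpha\ge2$.
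\end{theorem}

In particular, the law $P_\alpha$ of the rule \eqref{rule} is extreme if and only if $\alpha\ge2$. The rest of this section prepares for the proof.

Fix $\alpha$. Let $G_{n,k}$ be the law of an $r$-partition of rank $n$ with $k$ blocks, chosen with probability proportional to its weight $\prod_jw_{c_j}$. Relative to the weight of $\pi$, its children with $k$ blocks have total weight $m-\alpha k$ (or $k$, if $\alpha=-\infty$), and those with $k+1$ blocks have total weight $\binom{m+r-1}{r-1}$. Both numbers depend only on $(n,k)$. So under any law $P$ of type $\alpha$, the conditional law of $\Pi_n$ given $\TT_n:=\sigma(K_n,K_{n+1},\dots)$ is $G_{n,K_n}$. In particular $(K_n)$ is a Markov chain whose backward transition probabilities do not depend on $P$. From $K_n=k$ it moves back to $k$ or $k-1$, and each of these values that lies in $[n-1]$ has positive probability.

Let $\TT:=\bigcap_n\TT_n$. The general theory of sufficient statistics (\cite{Dyn}, and \cite[Section 3]{GP} for chains of this kind) gives the following. A law of type $\alpha$ is extreme if and only if $\TT$ is trivial under it. For any $P$ of type $\alpha$, the law
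\begin{equation}\label{erg}
P(\,\cdot\mid\TT)=\lim_{n\to\infty}G_{n,K_n}
\end{equation}
is almost surely extreme, and this is the unique decomposition of $P$ into extreme laws. Put $u_n(k):=G_{n,k}(K_2=1)$ and $U:=\lim_nu_n(K_n)$.

\begin{lemma}\label{order}
{\rm (a)} The function $u_n$ is non-increasing. If $P$ and $P'$ are extreme and $u(P)\ge u(P')$, they can be coupled so that $K_n\le K_n'$ for all $n$, and hence $M_k\ge M_k'$ for all $k$. If $u(P)=u(P')$ then $P=P'$.

{\rm (b)} A limit of extreme laws is extreme.

{\rm (c)} Let $(P^z)$ be a continuous family of laws of type $\alpha$, indexed by an open interval. Let $Z$ have a positive density on this interval, and let $\Pi$ have law $P^Z$ given $Z$. Suppose that $f_k(M_k)\to Z$ in probability for some increasing functions $f_k$. Then every $P^z$ is extreme, $u(P^z)$ is strictly increasing in $z$, and $f_k(M_k)\to z$ in $P^z$-probability for every $z$.
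\end{lemma}

\begin{proof}
(a) Run two backward chains from $k\le k'$ at level $n$, independently until they meet and together afterwards. They cannot cross, so $u_n$ is non-increasing. If they differ at a level $j\ge2$, they still differ at level $2$ with probability at least some $\delta_j>0$: let the lower chain fall as fast as it can, and the upper as slowly as it can.

By \eqref{erg} there are sequences with $G_{n,k_n}\to P$ and $G_{n,k_n'}\to P'$. After exchanging the two laws if necessary, $k_n\le k_n'$ infinitely often. A limit of the couplings has $K_j\le K_j'$ for all $j$, and
\[
u(P)-u(P')=\PR(K_2<K_2')\ge\delta_j\,\PR(K_j<K_j') .
\]
So the direction of the coupling is determined by $u$. If $u(P)=u(P')$, the two chains have the same law, and $P=P'$.

(b) Let extreme laws $P_j$ tend to $P$. We may assume that $u(P_j)$ is monotone, say non-decreasing; the other case is symmetric. By (a) and compactness, the chain under $P$ can be coupled below the chain under $P_j$. So $U\ge u(P_j)$ almost surely under $P$. Hence $U\ge u(P)=\ER U$, and $U$ is constant. By (a) the law \eqref{erg} is then constant, so $P$ is extreme.

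(c) Let $Z_*$ be the upper limit of $f_k(M_k)$ along a subsequence on which the convergence to $Z$ is almost sure, with $f_k(\infty):=\infty$. Then $Z_*$ is $\TT$-measurable. Under the extreme law with parameter $u$ it is a constant $z_*(u)$, and $z_*$ is non-decreasing by (a). Thus $Z=z_*(U)$ almost surely. Only countably many level sets of $z_*$ have more than one point, and $Z$ has no atoms. So $U$ is almost surely a function of $Z$. For almost every $z$, therefore, $P^z$ is extreme and $z_*(u(P^z))=z$. Continuity and (b) give the first two assertions for all $z$. For the last, (a) gives
\[
P^z\big(f_k(M_k)>z+2\delta\big)\le\PR\big(f_k(M_k)>z+2\delta\mid z<Z<z+\delta\big)\to0,
\]
and there is a similar bound on the other side.
\end{proof}

Parts (a) and (b) show that $u$ is a homeomorphism onto its image. To prove Theorem \ref{main} it remains to check that the listed laws are extreme, and that they account for all possible values of $u$.

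\section{The extreme laws}
\label{extremes}

\subsection{The case $\alpha\le0$}

For $-\infty<\alpha<0$ and $N$ independent gamma$(-\alpha)$ rates, formula \eqref{ptheta} gives
\[
p(c)=(N)_k\prod_{j=1}^k\frac{\Gamma(c_j-\alpha)}{\Gamma(-\alpha)}\int_0^\infty\frac{t^{m-1}}{(m-1)!}(1+t)^{\alpha k-m}\big(\ER\bar F_r(\vartheta t)\big)^{N-k}dt,
\]
where $\vartheta$ is one such rate. This law is of type $\alpha$. In the same way, $N$ equal rates give type $-\infty$. Under these laws $K_\infty=N$. By \eqref{erg}, the only possible extreme law with $K_\infty=N$ is $\lim_nG_{n,N}$. So these laws are extreme, and there are no others with $K_\infty<\infty$. As $N\to\infty$ we have $\theta_1/\|\theta\|\to0$, so they tend to the dust law. An extreme law with $K_\infty=\infty$ cannot be coupled below any of them. By Lemma \ref{order}(a) it has $u=0$, so it is the dust law. This proves (i).

Under $\PK_r(\ell x^{-1}e^{-x})$ we have $\Psi(t)\sim\ell\log t$, so $(\log\tau_k)/k\to1/\ell$ almost surely. The limit points of $M(t)/t$ lie between $\theta_1$ and $\sum_i\theta_i<\infty$. Hence
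\[
(\log M_k)/k\to1/\ell ,
\]
and Lemma \ref{order}(c) applies with $z=1/\ell$. As $\ell\to\infty$ the law tends to the dust law. As $\ell\to0$ it tends to the one-block law, because the Poisson-Dirichlet weights $\theta_i/\sum_j\theta_j$ have a sum of squares with mean $1/(1+\ell)$. So $u$ takes every value in $(0,1)$ on this family, which proves (ii).

\subsection{The case $0<\alpha<2$}

Work in the model $P_\alpha$, and put
\[
h(t):=a(1)+\int_0^1F_{r-1}(xt)\,x^{-\alpha}dx .
\]

\begin{lemma}\label{stat}
$M_k/t_k-h(t_k)\to Z$ in probability.
\end{lemma}

\begin{proof}
First consider a fixed time $t$. Put $D_i:=N_i(t)1(N_i(t)\ge r)/t-\theta_i$. Given $\theta_i=x$, this has mean $-x\bar F_{r-1}(xt)$. Summing over the rates greater than $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
\[
\frac{M(t)}t-h(t)-Z=\sum_{\theta_i>1}D_i+\lim_{\varepsilon\downarrow0}\Big(\sum_{\varepsilon<\theta_i\le1}D_i-\ER\sum_{\varepsilon<\theta_i\le1}D_i\Big).
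\]
The first sum has finitely many terms, each tending to zero. The second term has variance $\int_0^1\ER[D_i^2\mid\theta_i=x]\,x^{-1-\alpha}dx$. For a Poisson variable $N$ with mean $xt$ we have $\ER[N^2;N<r]\le rxt$ and $\ER[N^2;N\ge2]\le2(xt)^2$. So the conditional second moment is at most $Cx/t$, and if $r\ge2$ it is also at most $Cx^2$. Since $\alpha<\min(2,r)$, the variance tends to zero by dominated convergence. Thus
\begin{equation}\label{fixed}
M(t)/t-h(t)\to Z\quad\mbox{in probability.}
\end{equation}

Next, $h(t)=O(\log t+t^{\alpha-1})$ as $t\to\infty$, so $h(t_k)=o(\sqrt k)$ because $\alpha<2$. Choose $\delta_k$ with $\delta_k\sqrt k\to\infty$ and $\delta_k(1+|h(t_k)|)\to0$, and let $t_k^\pm:=(1\pm\delta_k)t_k$. With probability tending to one $t_k^-<\tau_k<t_k^+$, and then $M(t_k^-)\le M_k\le M(t_k^+)$. The inequality $F_j(y)\le F_j(\lambda y)\le\lambda^jF_j(y)$ for $\lambda\ge1$ gives $h(t_k^\pm)-h(t_k)\to0$. Now apply \eqref{fixed} at the times $t_k^\pm$.
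\end{proof}

By Lemmas \ref{cond}, \ref{order}(c) and \ref{stat}, the laws $P_{\alpha|z}$ are extreme and distinct. It remains to see that $u(P_{\alpha|z})$ has infimum $0$ and supremum $1$.

Tilting the model $P_\alpha$ by $e^{-bZ}$ changes the intensity of the rates to $x^{-1-\alpha}e^{-bx}$. So $\PK_r(\rho_{\alpha,1,b})$ is a mixture of the $P_{\alpha|z}$. It tends to the dust law as $b\to\infty$, so the infimum is $0$.

For the supremum, consider the event that one rate exceeds $(1+\delta)z$, while the other rates have norm at most $\sqrt z$ and compensated sum in $[-\sqrt z,\sqrt z]$. By the Mecke formula its probability is asymptotic to $(1+\delta)^{-\alpha}\PR(Z>z)$ as $z\to\infty$. On this event $Z>z$ for large $z$, and $\theta_1/\|\theta\|\to1$. As $\delta>0$ is arbitrary, the law of $\Pi$ given $Z>z$ tends to the one-block law. This proves (iii).

\subsection{The case $\alpha\ge2$}

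Let $\mu(\lambda)$ and $v(\lambda)=-\mu'(\lambda)$ be the mean and variance of the distribution proportional to $e^{-\lambda c}\varphi(c)$. By \eqref{phi}, as $\lambda\downarrow0$, the variance $v(\lambda)$ has a finite positive limit if $\alpha>2$, and $v(\lambda)\sim A^{-1}\log(1/\lambda)$ if $\alpha=2$. In both cases $v$ is slowly varying, and $\mu-\mu(\lambda)\sim\lambda v(\lambda)$. Put $v_k:=v(1/t_k)$, and note that $t_k=o(\sqrt{kv_k})$.

Under $\PK_r(\rho_{\alpha,1,b})$ with $b>0$ we have $\Psi(t)\sim At^\alpha$, so $\tau_k/t_k\to1$. By Proposition \ref{pk} and \eqref{kappa}, given $\tau_k$ the variable $M_k-r$ has mean $(k-1)\mu(\lambda)$ and variance $(k-1)v(\lambda)$, where $\lambda=\log(1+b/\tau_k)\sim b/t_k$. By Chebyshev's inequality,
\begin{equation}\label{tiltstat}
\frac{t_k\,(M_k-\mu k)}{k\,v_k}\to-b\quad\mbox{in probability.}
\end{equation}
Lemma \ref{order}(c) applies with $z=-b$, and Lemma \ref{order}(b) covers the limit $b=0$. So the laws in (iv) are extreme and distinct. They tend to the dust law as $b\to\infty$, and $u(P_\alpha)=1-\alpha/r$ by \eqref{rule}. So they account for all values of $u$ in $(0,1-\alpha/r]$. The following lemma completes the proof of Theorem \ref{main}.

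\begin{lemma}\label{gap}
For $2\le\alpha<r$ there is no extreme law $P$ with $u(P_\alpha)<u(P)<1$.
\end{lemma}

The reason is that a surplus of elements is either spread over the small blocks, without effect on the large ones, or collected in one block which dwarfs all the others. This transition for conditioned sums is studied in detail in \cite{BBY}. The proof below needs only the classical local limit theorem, together with an entropy argument in the manner of Csisz\'ar \cite{Csi}.

\begin{proof}
Suppose that $P$ is such a law. By \eqref{erg} there is a non-decreasing sequence $k=k_n$ with $G_{n,k}\to P$. Put $m:=n+(r-1)k$ and $t:=t_k$. Let $\xi_1,\xi_2,\dots$ be independent with distribution $\varphi$, let $S_k:=\xi_1+\cdots+\xi_k$, and let $q_k(s):=\PR(S_k=s)$. Write $Q$ for probability and expectation given $S_k=m$. The block sizes under $G_{n,k}$, in random order, are distributed as $(\xi_1,\dots,\xi_k)$ under $Q$.

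\medskip\noindent{\em Step 1: the largest block is of order $t$ at most.}
Fix $c\ge r$, and take a configuration with $\xi_1=c\le\max_{j\ge2}\xi_j=:J$. Reduce $\xi_1$ to $r$, and add $c-r$ to the first of $\xi_2,\dots,\xi_k$ that equals $J$. This map is injective and preserves the sum. By \eqref{phi} the ratio of the old probability to the new is
\[
\frac{\varphi(c)\varphi(J)}{\varphi(r)\varphi(J+c-r)}\le C\varphi(c).
\]
So after one largest block is set aside, the expected number of blocks of size $c$ is at most $Ck\varphi(c)$. For the remaining blocks it follows that, for all $L,\varepsilon>0$,
\begin{equation}\label{rest}
Q\big[\#\{j:\xi_j>Lt\}\big]\le CL^{-\alpha},\qquad Q\Big[\sum_j(\xi_j/t)^r1(\xi_j\le\varepsilon t)\Big]\le C\varepsilon^{r-\alpha}.
\end{equation}
In particular their $\ell^r$ norm, divided by $t$, is tight. If $\max_j\xi_j/t$ were not tight, Theorem \ref{kingman} would show that the measure $\nu$ of $P$ has an atom at $\theta_1=1$. Then the tail event $\{K_\infty=1\}$ would have probability one, and $u(P)=1$. So $\max_j\xi_j/t$ is tight. As $\max_j\xi_j\ge n/k$, also $k\to\infty$.

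\medskip\noindent{\em Step 2: the size of the surplus.}
Let $\sigma_k^2:=k$ if $\alpha>2$, and $\sigma_k^2:=k\log k$ if $\alpha=2$. Write $\sigma:=\sigma_k$, so $t=o(\sigma)$. The variables $(S_k-\mu k)/\sigma_k$ converge in law to a centred normal variable, with density $\phi$ say. By Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL},
\begin{equation}\label{llt}
\sup_s\big|\sigma_kq_k(s)-\phi((s-\mu k)/\sigma_k)\big|\to0 .
\end{equation}
We claim that $y:=m-\mu k$ satisfies
\begin{equation}\label{range}
y/\sigma\to\infty,\qquad y=O(\sigma\log k).
\end{equation}
We have $u_n(k)\to u(P)>u(P_\alpha)$, while $u_n(K_n)\to u(P_\alpha)$ almost surely under the extreme law $P_\alpha$. As $u_n$ is non-increasing, $P_\alpha(K_n>k)\to1$. The event $\{K_n>k\}$ is $\{M_{k+1}<m+r\}$. By Proposition \ref{pk}, $M_{k+1}-r$ is distributed under $P_\alpha$ as $S_k$. So $\PR(S_k<m)\to1$, which gives $y/\sigma\to\infty$.

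Now let one variable supply the surplus, while the other $k-1$ are at most $y/2$ and have a sum within $y/4$ of its mean. This shows that for some $\delta>0$
\begin{equation}\label{lower}
q_k(m)\ge\delta\,k\,y^{-1-\alpha}.
\end{equation}
On the other hand $Q(\max_j\xi_j\le\sigma)\to1$ by Step 1. Use $e^x\le1+x+x^2$ for $x\le1$, together with $\ER[\xi_1-\mu;\,\xi_1\le\sigma]\le0$ and $k\,\ER[\xi_1^2;\,\xi_1\le\sigma]=O(\sigma^2)$. For large $n$ this gives
\[
q_k(m)\le2\,\PR\big(S_k=m,\ \max_j\xi_j\le\sigma\big)\le2e^{-y/\sigma}\Big(\ER\big[e^{(\xi_1-\mu)/\sigma};\,\xi_1\le\sigma\big]\Big)^k\le Ce^{-y/\sigma}.
\]
Comparison with \eqref{lower} proves the second part of \eqref{range}.

\medskip\noindent{\em Step 3: a ratio limit.}
For any sequence $(k,m)$ satisfying \eqref{range}, and any $k'=k+O(1)$ and $m'=m+O(t)$, we claim that
\begin{equation}\label{ratio}
q_{k'}(m')/q_k(m)\to1 .
\end{equation}
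The pair $(k',m')$ also satisfies \eqref{range}, so by symmetry it is enough to show that the lower limit is at least $1$. Note that \eqref{lower} used only \eqref{range}. Put $B:=\lceil\log^2k\rceil$ if $\alpha>2$, and $B:=\lceil\sqrt{\log k}\,\rceil$ if $\alpha=2$. Let $j:=\lfloor k/(2B)\rfloor$. In both cases $t=o(\sigma_j)$.

The law of $(\xi_1,\dots,\xi_{jB})$ under $Q$ has density $q_{k-jB}(m-S_{jB})/q_k(m)$ with respect to the product law. By \eqref{llt} this density is at most $C/(\sigma q_k(m))$. By \eqref{range} and \eqref{lower}, the logarithm of this bound is $O(\log k)$ if $\alpha>2$, and $O(\log\log k)$ if $\alpha=2$. So the relative entropy of this law is $o(B)$. Relative entropy with respect to a product law is superadditive, and the $B$ groups of $j$ variables have the same distribution. Hence the relative entropy of $(\xi_1,\dots,\xi_j)$ tends to zero. By Pinsker's inequality, $(S_j-\mu j)/\sigma_j$ is tight under $Q$. Now
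\[
\frac{q_{k'}(m')}{q_k(m)}=\sum_s\frac{q_{k-j}(m-s)\,q_{j+k'-k}(s+m'-m)}{q_k(m)}\ \ge\ Q\Big[\frac{q_{j+k'-k}(S_j+m'-m)}{q_j(S_j)}\Big].
\]
Since $m'-m=o(\sigma_j)$, the last ratio tends to $1$ in $Q$-probability by \eqref{llt}. Fatou's lemma gives \eqref{ratio}.

\medskip\noindent{\em Step 4: identification of the limit.}
Fix $i\ge1$ and $0<\varepsilon<L$. By \eqref{ratio}, uniformly for $c_1,\dots,c_i\in[\varepsilon t,Lt]$,
\[
Q(\xi_1=c_1,\dots,\xi_i=c_i)=\frac{q_{k-i}(m-c_1-\cdots-c_i)}{q_k(m)}\prod_{l=1}^i\varphi(c_l)\sim\prod_{l=1}^i\varphi(c_l).
\]
Also $k\varphi(c)\sim t^\alpha c^{-1-\alpha}$. So the factorial moment measures of the points $\xi_1/t,\dots,\xi_k/t$ in $[\varepsilon,L]$ converge to those of a Poisson process of intensity $x^{-1-\alpha}$, and the points converge in law to that process. By Step 1, the points above $L$ and the $r$th powers of the points below $\varepsilon$ are negligible as $L\to\infty$ and $\varepsilon\to0$. So the normalized sizes converge in law to the normalized rates of the model $P_\alpha$. By Theorem \ref{kingman}, $P=P_\alpha$, which is a contradiction.
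\end{proof}

\subsection{The $\alpha$-diversity}

The proofs also show how the parameter of an extreme law is read from the partition. As $t\to\infty$ we have $h(t)\to0$ if $\alpha<1$, and $h(t)=\mu At^{\alpha-1}+o(1)$ if $1<\alpha<2$. So Lemmas \ref{order}(c) and \ref{stat}, and formula \eqref{tiltstat}, give the following.

\begin{corollary}\label{diversity}
With $o(1)$ denoting a term that tends to zero in probability,
\[
M_k=\begin{cases}
(z+o(1))\,t_k&\mbox{under $P_{\alpha|z}$, for }0<\alpha<1,\\
t_kh(t_k)+(z+o(1))\,t_k&\mbox{under $P_{1|z}$},\\
\mu k+(z+o(1))\,t_k&\mbox{under $P_{\alpha|z}$, for }1<\alpha<2,\\
\mu k-(b+o(1))\,kv_k/t_k&\mbox{under $\PK_r(\rho_{\alpha,1,b})$, for }\alpha\ge2,\ b>0.
\end{cases}
\]
\end{corollary}

The first line says that $m$ elements fall into about $A(m/z)^\alpha$ blocks. This is the $\alpha$-diversity of \cite[Section 6.1]{P03}. For $\alpha\ge1$ the leading term is the same for all nontrivial extreme laws, and the role of the diversity passes to the second term.

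None of the laws with $\alpha\ge1$ in parts (iii) and (iv) of Theorem \ref{main} comes from censoring an exchangeable sample. For such a sample, when $r\ge2$, the rates are summable and $\theta_0=0$. Given the rates, $\sum_k1/\tau_k$ then has finite mean $\sum_i\theta_i/(r-1)$, and so $\sum_k1/M_k<\infty$. But under the laws in question $M_k/(k\log k)$ is bounded in probability, which forces this series to diverge.

\section{Application to random trees}
\label{trees}

In this section $r=2$. A {\em tree of rank $n$} is a rooted unordered tree with leaves labelled $1,\dots,n+1$, in which every internal vertex has at least two children. If its $k$ internal vertices have $c_1,\dots,c_k$ children, then $m=\sum_ic_i=n+k$. Counting an extra edge that leads to the root, the tree has $m+1$ edges. A sequence $(T_n)$ of random trees of ranks $1,2,\dots$ is {\em sampling consistent} if $T_n$ is obtained from $T_{n+1}$ by deleting the leaf with the highest label, and suppressing any vertex left with one child.

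General exchangeable sequences of this kind are described in \cite{FHP}. A different notion of Gibbs tree, with weights depending on the sizes of subtrees, is classified in \cite{MPW}. Here the weights depend on degrees, as for simply generated trees.

\begin{theorem}\label{treethm}
There is a sampling consistent sequence with $\PR(T_n=T)=p(c_1,\dots,c_k)$, for a symmetric function $p$ of the numbers of children in $T$, if and only if $p$ is the probability function of an exchangeable $2$-censored partition. So the extreme such sequences are indexed by $\Theta_2$.

If $p$ is of Gibbs form \eqref{gform}, then it is of type $\alpha$ for some $\alpha\in[-\infty,2)$. It is then a unique mixture of the star, the uniform binary tree, and the laws of that type in parts {\rm(i)--(iii)} of Theorem \ref{main}. For $0<\alpha<2$ and $z\in I_\alpha$, the law $P_{\alpha|z}$ is given by
\begin{equation}\label{contour}
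p(c_1,\dots,c_k)=\frac{\prod_j\Gamma(c_j-\alpha)}{2\pi\mathrm{i}\,g(z)}\int_{\lambda_0-\mathrm{i}\infty}^{\lambda_0+\mathrm{i}\infty}\frac{\lambda^{\alpha k-m}\,e^{z\lambda+\psi(\lambda)}}{(z+\psi'(\lambda))^m}\,d\lambda ,
\end{equation}
for any $\lambda_0>0$ with $z+\psi'(\lambda_0)>0$.
\end{theorem}

\begin{proof}
A new leaf is attached either to one of the $k$ internal vertices, or to a new vertex on one of the $m+1$ edges. So sampling consistency is exactly \eqref{add} for $r=2$. Everything except \eqref{contour} now follows from Theorem \ref{kingman}, Lemma \ref{type} and Theorem \ref{main}.

Since $\bar F_2(x)=(1+x)e^{-x}$, the exponential formula gives $\Phi(t,y)=\exp(\psi(\lambda)-t\psi'(\lambda))$ with $\lambda=t+\mathrm{i}y$. Fourier inversion of \eqref{fourier} then yields
\[
\frac{g(z)\,p(c)}{\prod_j\Gamma(c_j-\alpha)}=\int_0^\infty\frac{t^{m-1}\,dt}{(m-1)!}\ \frac1{2\pi\mathrm{i}}\int_{\operatorname{Re}\lambda=t}\lambda^{\alpha k-m}e^{z\lambda+\psi(\lambda)}e^{-t(z+\psi'(\lambda))}d\lambda .
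\]
In each closed vertical strip inside the open right half-plane, $|e^{\psi(\lambda)}|\le C\exp(-\delta|\operatorname{Im}\lambda|^\alpha)$ and $\operatorname{Re}\psi'(\lambda)\ge\psi'(\operatorname{Re}\lambda)$. So for each $t$ the line of integration can be moved to $\operatorname{Re}\lambda=\lambda_0$. The double integral is then absolutely convergent, and integration over $t$ gives \eqref{contour}.
\end{proof}

For $r=2$ the Poisson processes of Section \ref{poisson} are those of the line-breaking construction of inhomogeneous continuum random trees \cite{AP,CP}. The first point of a species is a join point, and its later points are cut points.

As a check on \eqref{contour}, take $1<\alpha<2$ and $z=0$. The integrand becomes
\[
(\alpha\Gamma(-\alpha))^{-m}\,\lambda^{-\alpha n}e^{\psi(\lambda)} .
\]
Since $\Gamma(2-\alpha)=\alpha(\alpha-1)\Gamma(-\alpha)$, it follows that $V_{n,k}$ is $(\alpha-1)^k$ times a function of $n$. So a new leaf chooses each edge with weight $\alpha-1$, and each vertex with $c$ children with weight $c-\alpha$. This is Marchal's algorithm \cite{Mar} for the stable tree of Duquesne and Le Gall \cite{DLG}. Thus the stable tree is the point $z=0$ on the line of extreme laws of type $\alpha$. By Corollary \ref{diversity}, the other points on this line are distinguished by the number of leaves present when the $k$th branch point appears, which is
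\[
\frac{k}{\alpha-1}+(z+o(1))\Big(\frac{\alpha k}{\Gamma(2-\alpha)}\Big)^{1/\alpha}.
\]

\end{document}
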